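\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\colim{\operatorname*{colim}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\sd{\operatorname{sd}}
\newcommand\id{\operatorname{id}}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ch{\mathcal H}
\newcommand\cp{\mathcal P}
\newcommand\cu{\mathcal U}
\newcommand\dD{\vec\Delta}
\newcommand\dI{\vec I}
\newcommand\one{\mathbf 1}


\begin{document}
\title{A classification of loop-free directed homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

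\begin{abstract}
We classify finite loop-free precubical sets up to directed homotopy equivalence. Their types
correspond bijectively to finite direct $\infty$-categories without beat objects. The proof rests
on an h-principle: the space of directed maps from such a complex to any d-space is the classifying
space of an $\infty$-category of functors. Both results fail if directed loops are allowed.
\end{abstract}

\maketitle

\section{Introduction}

We determine the directed homotopy types of finite higher dimensional automata without loops.
Fajstrup and Rosick\'y \cite{FR} chose their convenient category of d-spaces so that it contains the
realizations of these automata, i.e., of precubical sets, together with the homotopies between them.
We answer the two basic questions about this homotopy theory: which directed maps exist, and when two
complexes are equivalent. Let $A$ be a finite precubical set without directed cycles and $TA$ its
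triangulation. Let $X$ be any d-space and $\Pi X$ its fundamental $\infty$-category. We prove
in \ref{main} that the natural map
$$
\Map(|A|,X)\to\Fun(TA,\Pi X)
$$
is a weak homotopy equivalence. Thus every homotopy coherent diagram of points and dipaths is
realized, up to natural transformations, by an actual d-map. We deduce a directed Whitehead theorem
(\ref{whitehead}) and the classification (\ref{class}): $A$ has a \textit{core}, a minimal
$\infty$-category on some of its vertices, which is a complete invariant of the directed homotopy
type of $|A|$, and every minimal finite direct $\infty$-category is a core. Initial and final states
may be kept fixed throughout. Another consequence is that every element of $\pi_k(S^n)$, $n\geq2$,
has a directed representative, unique up to directed homotopy (\ref{spheres}).

The case where $A$ is one edge with fixed endpoints is the theory of path spaces, developed by
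Fajstrup \cite{F}, Raussen \cite{Ra} and Ziemia\'nski \cite{Z}. For general sources, the closest work
is that of Krishnan \cite{K1}, \cite{K2}. He proves cubical approximation theorems, describes directed
mapping spaces by means of cubical sets with additional operations (cubcats), and characterizes
directed homotopy equivalences between classifying spaces of small categories. He also points out the
main obstacle to a classification: inclusions of subcomplexes almost never have the directed homotopy
extension property, so maps cannot be built cell by cell. We show in \ref{glue} that, relative to its
vertices, a loop-free complex is nevertheless the homotopy colimit of its cells. The idea is to
compress all motion into thin walls. Across these walls time runs so fast that a homotopy parameter
can move in either direction without spoiling monotonicity.

Minimal models of fundamental categories were sought by Grandis \cite{G2}, and a comparison of directed
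spaces with $\infty$-categories was proposed by Porter \cite{P}. Cores go back to Stong \cite{S} for
finite posets and to Tanaka \cite{T} for finite acyclic categories. Our equivalences are the geometric
ones of \cite{G1}, for which the directed interval is contractible. They are not defined by an
invariant, in contrast to the weak equivalences of Gaucher's model structure \cite{Ga}. Indeed, the
last section gives two finite precubical sets with loops which the fundamental $\infty$-category does
not distinguish, although no d-map from the first to the second is even an ordinary homotopy
equivalence.

\section{Fundamental $\infty$-categories}

A \textit{d-space} is a topological space with a set of \textit{dipaths} which contains the constant
paths and is closed under concatenation and under precomposition with continuous nondecreasing maps
$[0,1]\to[0,1]$ (see \cite{G1}). A \textit{d-map} is a continuous map preserving dipaths. Subspaces
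and products have the initial structure. A colimit has the final topology, and a path in it is
directed if it can be cut into finitely many images of dipaths. The product with a compact Hausdorff
d-space preserves colimits.

Subsets of $\mathbb R^n$ are directed by the coordinatewise nondecreasing paths. This gives the cubes
$\dI^n$ and the simplices
$$
\dD^n=\{t\mid 1\geq t_1\geq\dots\geq t_n\geq0\}.
$$
We put $t_0=1$ and $t_{n+1}=0$. The barycentric coordinates are $b_i=t_i-t_{i+1}$, the vertices are
$e_i=(1,\dots,1,0,\dots,0)$ with $i$ ones, and $\one=e_n$. The \textit{height} is
$h=t_1+\dots+t_n$.

Cubical sets have faces and degeneracies; a precubical set is made cubical by adding degeneracies
freely. A simplicial or cubical set $A$ has a realization $|A|$, which is a colimit of copies of
$\dD^n$ or $\dI^n$ and thus belongs to the category of \cite{FR}. The triangulation $T$ is the
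colimit preserving functor with $T\square^n=(\Delta^1)^n$. For simplicial $A$ we put $TA=A$.

Let $Z_L$ be the interval $[0,L]$ with each edge $[j,j+1]$ directed from its even to its odd end.
A \textit{d-homotopy} is a d-map $Y\times Z_L\to X$. A \textit{dihomotopy} is any continuous homotopy
through d-maps (see \cite{FGR}). Two d-maps $f,g$ into a convex sublattice of $\mathbb R^n$ are joined
by the \textit{standard homotopy}, which goes along straight lines from $f$ up to $f\vee g$ and then
down to $g$. It is a d-homotopy, stationary wherever $f=g$.

An $\infty$-category is a quasicategory; our reference is \cite{L}. For a simplicial set $K$, let
$K\to\hat K$ be a functorial inner anodyne map to a quasicategory. It is bijective on vertices.
A \textit{weak equivalence} is a weak homotopy equivalence, and a \textit{categorical equivalence} is
a weak equivalence of Joyal's model structure.

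\begin{defi}
For d-spaces $Y$ and $X$, let $\Map(Y,X)$ be the simplicial set whose $m$-simplices are the d-maps
$Y\times\dD^m\to X$. We put $SX=\Map(*,X)$ and call $\Pi X=\widehat{SX}$ the \textit{fundamental
$\infty$-category} of $X$. For a cubical set $A$ we put $\cp A=\widehat{TA}$.
\end{defi}

The components of $\Map(Y,X)$ are the d-homotopy classes of d-maps. The d-maps
$|TA\times\Delta^m|\to|A|\times\dD^m$ induce the comparison
$$
\Map(|A|,X)\to\Fun(TA,\Pi X),
$$
and the identity of $|A|$ gives a functor $\eta:\cp A\to\Pi|A|$.

\begin{rem}\label{stat}
A d-homotopy induces zigzags of simplicial homotopies on mapping complexes. A zigzag of simplicial
homotopies between $f,g:K\to K'$ induces a zigzag of natural transformations between $\hat f$ and
$\hat g$. If it is stationary at vertices $a$ and $b$, then $f$ and $g$ induce homotopic maps on the
mapping space $\hat K(a,b)$. In particular, a simplicial homotopy equivalence whose homotopies are
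stationary at all vertices is a categorical equivalence.
\end{rem}

\begin{exam}
The simplicial set $SX$ need not be a quasicategory. Each $t\in\dD^3$ satisfies
$$
t=(t_1,t_2,0)\vee(t_1,t_3,t_3)=(1,t_2,t_3)\wedge(t_1,t_2,t_2),
$$
and these four points lie in the inner horn $|\Lambda^3_1|$. So the identity is the only d-map
$\dD^3\to\dD^3$ fixing the horn, and there is no retraction onto it.
\end{exam}

We will need a directed form of the classical theorem on small simplices. On fundamental categories
it amounts to the van Kampen theorem of \cite{G1}.

\begin{propo}\label{small}
Let $\cu$ be an open cover of a d-space $X$, and let $S^\cu X\subseteq SX$ consist of the simplices
with image in a member of $\cu$. The inclusion is a categorical equivalence.
\end{propo}
\begin{proof}
Let $G_k\Delta^n$ be the nerve of the poset $\dD^n\cap\frac1k\mathbb Z^n$, and let $G'_k\Delta^n$
consist of its chains of diameter at most $1/k$ in the maximum norm. Sorting the coordinates exhibits
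$G'_k\Delta^n\to G_k\Delta^n$ as a retract of the $n$-th power of the spine inclusion of $\Delta^k$.
So it is a categorical equivalence. Both cosimplicial objects are Reedy cofibrant, because the two
cofaces from degree $0$ to degree $1$ have disjoint images. Their colimit preserving extensions
therefore preserve monomorphisms, and $G'_kK\to G_kK$ is a categorical equivalence for every $K$.
Affine simplices give a factorization $K\to G_kK\to S|K|$ of the unit.

Let $K\subseteq SX$ be finite and $K'=K\cap S^\cu X$. The induced map $G_kK\to SX$ sends $G_kK'$ into
$S^\cu X$. For large $k$ it also sends $G'_kK$ there, by the Lebesgue lemma. Hence the morphism of
arrows from $K'\to K$ to $S^\cu X\to SX$ factors through
$$
G_kK'\amalg_{G'_kK'}G'_kK\to G_kK,
$$
which is a categorical equivalence of finite simplicial sets. Such equivalences are thus cofinal among
the finitely presentable arrows over $S^\cu X\to SX$. Categorical equivalences are closed under
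filtered colimits, and the claim follows.
\end{proof}

\section{Loop-free complexes}

\begin{defi}
A simplicial set $A$ is \textit{loop-free} if it is finite and has a map $\ell:A\to\Delta^N$, $N\geq1$,
sending nondegenerate simplices to nondegenerate simplices. A precubical set is \textit{loop-free} if
it is finite and its edges form no directed cycle.
\end{defi}

Note that finiteness is part of the definition. Each nondegenerate simplex of a loop-free simplicial
set is embedded, and $\ell$ identifies it with a face of $\Delta^N$. Subcomplexes and finite products
of loop-free simplicial sets are loop-free; for a product, add the two maps $\ell$. If $A$ is
a loop-free precubical set then $TA$ is loop-free, as one sees by numbering the vertices increasingly
along edges. We also write $\ell$ for the realization $|A|\to\dD^N$.

The next lemma constructs the thin walls. Pushing paths through vertices by a natural deformation is
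also the method of \cite{Z}; what we need in addition is the speed estimate (3). The norm is the
$1$-norm, so that $\|t'-t\|=h(t')-h(t)$ for $t\leq t'$.

\begin{lemma}\label{walls}
There are $\delta>0$ and Lipschitz functions $g_0,\dots,g_N$ on $\dD^N$ with $\min_ig_i=0$ such that
\begin{enumerate}
\item $b_i(t)=0$ implies $g_i(t)\geq3\delta$,
\end{enumerate}
and such that for every $\Lambda>0$ there is a d-map $\Phi:\dD^N\to\dD^N$ satisfying
\begin{enumerate}
\item[(2)] $b_i(\Phi t)>0$ implies $g_i(t)<\delta/2$,
\item[(3)] $h\Phi\gamma(1)-h\Phi\gamma(0)\geq\Lambda\|\gamma(1)-\gamma(0)\|$ for every dipath $\gamma$
such that $\Phi\gamma$ avoids the vertices on $(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=1/(N+1)$, $\epsilon=\alpha/2N$, $\delta=\alpha/6$ and
$$
u_k=t_k+\epsilon h-1+k\alpha,\qquad w_i=u_1+\dots+u_i,\qquad g_i=\max_jw_j-w_i,
$$
where $w_0=0$. If $b_0=0$ then $w_1-w_0=u_1\geq\alpha$. If $b_N=0$ then
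$w_N-w_{N-1}=u_N\leq-\alpha/2$. If $b_i=0$ and $0<i<N$ then $u_{i+1}-u_i=\alpha$, so that
$w_i=\frac12(w_{i-1}+w_{i+1})-\alpha/2$. This proves (1).

For $\lambda\geq2/\delta$, let $\Phi t$ be the point with barycentric coordinates
$$
b_i(\Phi t)=\max(\lambda w_i(t)-\theta,0),
$$
where $\theta$ is the unique number making their sum $1$. This is the Euclidean projection of
$\lambda w(t)$ to the standard simplex, so $\Phi$ is continuous and piecewise affine. Since
$\lambda\max_jw_j-\theta\leq1$, a positive coordinate forces $g_i<1/\lambda$. This proves (2).

Consider an increasing straight segment, parametrized by $h$. Along it,
$\dot w_j-\dot w_i\geq\epsilon$ for $i<j$. It splits into finitely many intervals on which the support
$J=\{i\mid b_i\Phi>0\}$ is constant. There, for $j\in J$, the derivative of $b_j\Phi$ is
$\frac{\lambda}{|J|}\sum_{i\in J}(\dot w_j-\dot w_i)$. Hence the derivative of
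$t_k\Phi=\sum_{j\geq k}b_j\Phi$ is
$$
\frac{\lambda}{|J|}\sum_{i,j\in J,\ i<k\leq j}(\dot w_j-\dot w_i)\geq0.
$$
So $\Phi$ is monotone, and $h\Phi$ has derivative at least $\lambda\epsilon/(N+1)$ when $|J|\geq2$.
Choose $\lambda$ so that this number is at least $\Lambda$. The set where $\Phi$ is not a vertex is
open. In (3) we can therefore replace the restriction of $\gamma$ to any compact subinterval of $(0,1)$
by an inscribed polygon lying in this set. Now (3) follows by summing and passing to the limit.
\end{proof}

By (1) and (2), $\Phi$ maps each face of $\dD^N$ to itself. Faces are convex sublattices, so the
standard homotopy $H$ from the identity to $\Phi$ also preserves them. Hence $\Phi$ and $H$ lift along
$\ell$ to any loop-free simplicial set. The lifts, denoted by the same letters, are directed and
preserve every simplex.

\begin{lemma}\label{param}
Let $B$ be a subcomplex of a loop-free simplicial set $A$. There are a continuous function
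$p:|A|\to[0,1]$, equal to $1$ on $|B|$, and a constant $c>0$, both independent of $\Phi$, such that
\begin{enumerate}
\item $|p\gamma(1)-p\gamma(0)|\leq c\,\|\ell\gamma(1)-\ell\gamma(0)\|$ for every dipath $\gamma$,
\item each point has a neighbourhood $O$ which $\Phi$ maps into a single closed simplex $\tau$, where
$\tau$ belongs to $B$ unless $p=0$ on $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ lie in the interior of the simplex $\sigma$. For $0<r\leq3\delta$, the indices $i$ with
$g_i(\ell x)<r$ span a face $\sigma_r(x)$ of $\sigma$, by \ref{walls}(1). This face grows with $r$, and
$\Phi x\in\sigma_{\delta/2}(x)$. Let $p(x)$ be the proportion of those $r\in[\delta,2\delta]$ for which
$\sigma_r(x)$ belongs to $B$. These $r$ form an initial segment.

For $x'$ near $x$ and $r\leq2\delta$, the simplex $\sigma_r(x')$ is the face of the same $\sigma$
spanned by the indices with $g_i(\ell x')<r$. Consequently
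$$
|p(x')-p(x'')|\leq\delta^{-1}\max_i|g_i(\ell x')-g_i(\ell x'')|
$$
for $x',x''$ near $x$. This gives continuity. It also gives (1), because the norm is additive along
dipaths. For (2), take $\tau=\sigma_{3\delta/4}(x)$. For $x'$ near $x$ we have
$\sigma_{\delta/2}(x')\subseteq\tau\subseteq\sigma_\delta(x')$, and $p(x')>0$ implies that
$\sigma_\delta(x')$ belongs to $B$.
\end{proof}

A dipath in a cube may cross the walls of its triangulation infinitely often, so triangulating changes
the directed structure. This does no harm.

\begin{lemma}\label{triang}
Let $A$ be a loop-free simplicial or precubical set. The bijection
$|TA\times\Delta^k|\to|A|\times\dD^k$ is a d-homotopy equivalence. Its homotopy inverse and both
homotopies can be chosen to preserve every simplex of $TA\times\Delta^k$.
\end{lemma}
\begin{proof}
A continuous real function which at each time agrees with one of finitely many continuous
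nondecreasing functions is nondecreasing. In fact, its values just after any time $r$ are values of
those functions which agree with it at $r$, so they are not smaller than its value at $r$.

The d-space $Y=|A|\times\dD^k$ is a colimit of products $R$ of directed simplices, each triangulated by
shuffles. On a maximal simplex of $R$, every coordinate of $R$ is one of the functions $t_j\ell$, and
every $t_j\ell$ is a coordinate of $R$ or a constant. By the first paragraph, a path in $R$ is directed
if and only if its image under $\ell$ is directed. Since $H$ commutes with $\ell$, it is a d-homotopy
on each $R$, hence on $Y$. By \ref{param}(2), $\Phi$ is a d-map $Y\to|TA\times\Delta^k|$. It is the
required inverse, and $H$ provides both homotopies.
\end{proof}

Let $B$ be a subcomplex of a loop-free simplicial set $A$ and let $L>0$ be even. Let $C_L$ be obtained
from the mapping cylinder $|A|\times\{0\}\cup|B|\times Z_L$ by collapsing $\{v\}\times Z_L$ to a point
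for each vertex $v$ of $B$. We regard $|B|$ as its end $|B|\times\{L\}$, and the vertices of $A$ as its
vertices. Let $\pi:C_L\to|A|$ be the projection.

\begin{theo}\label{cyl}
For a suitable $\Phi$, there are a d-map $s:|A|\to C_L$ and d-homotopies $\id\simeq\pi s$ and
$\id\simeq s\pi$ which fix the vertices. On $|B|$, the map $s$ is $\Phi$ and each homotopy is $H$,
possibly followed by a stationary homotopy.
\end{theo}
\begin{proof}
Put
$$
\phi(r)=\max(0,\min(1,3r-1)).
$$
Define $\Psi:[0,L]\times[0,\frac14]\to[0,L]$ by identifying each directed edge of $Z_L$ with $\dI$ and
setting $\Psi(r,\vartheta)=\phi(r+\vartheta)$ on it. Then $\Psi(z,\vartheta)=j$ whenever $z$ is within
$1/12$ of the integer $j$, so $\Psi$ is well defined and continuous. Suppose that paths $z$ and
$\vartheta$ satisfy
\begin{equation}\label{drift}
|z(r')-z(r)|\leq\vartheta(r')-\vartheta(r)\qquad\text{for } r\leq r'.
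\end{equation}
Then $\Psi(z,\vartheta)$ is a dipath in $Z_L$, because locally it is constant or it is nondecreasing in
the coordinate of one edge.

Take $p$ and $c$ from \ref{param}, choose $\Phi$ with $\Lambda=4NLc$, and put
$$
\zeta(x)=\Psi\Big(Lp(x),\frac{h\ell\Phi(x)}{4N}\Big),\qquad s(x)=(\Phi x,\zeta x).
$$
If $\zeta x>0$ then $p(x)>0$ and so $\Phi x\in|B|$. Thus $s$ is a continuous map to $C_L$. On $|B|$ we
have $\zeta=L$.

Let $\gamma$ be a dipath in $|A|$. Since $\ell\Phi\gamma$ is monotone, we can cut $\gamma$ into
finitely many pieces such that, on each of them, $\Phi\gamma$ either is constant at a vertex or avoids
the vertices at all interior times. We may also assume that each piece lies in a neighbourhood as in
\ref{param}(2). On a piece of the first kind, $s\gamma$ is constant; this is why the segments
$\{v\}\times Z_L$ were collapsed. On a piece of the second kind, \ref{walls}(3) and \ref{param}(1) give
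\eqref{drift}, so $\zeta\gamma$ is directed. There $s\gamma$ is the image of a dipath in
$\tau\times\{0\}$, or in $\tau\times Z_L$ with $\tau$ in $B$. Hence $s$ is a d-map.

We have $\pi s=\Phi$, which $H$ joins to the identity. On $C_L$, the homotopy $H\times\id$ joins the
identity to $\Phi\times\id$. We continue by the homotopy with parameter $r\in Z_L$ given by
$$
(x,0)\mapsto(\Phi x,\min(\zeta x,r))\quad\text{for }x\in|A|,
$$
$$
(x,z)\mapsto(\Phi x,\max(z,r))\quad\text{for }x\in|B|,
$$
where $\min$ and $\max$ refer to the usual order of $[0,L]$. The two formulas agree on
$|B|\times\{0\}$. They give $\Phi\times\id$ for $r=0$ and $s\pi$ for $r=L$, and they are stationary on
$|B|\times\{L\}$ and at the vertices. A dipath in $Z_L$ lies in one edge, so the minimum and the maximum
of two dipaths are dipaths. The argument given for $s$ now shows that this homotopy is directed.
\end{proof}

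\section{Mapping spaces}

Fix a d-space $X$ and put $\cc=\Pi X$. If $Y$ is a d-space with a given set of vertices, let
$\Map_0(Y,X)$ consist of those $Y\times\dD^m\to X$ which are constant on $\{v\}\times\dD^m$ for each
vertex $v$. Define $\Fun_0(A,\cc)\subseteq\Fun(A,\cc)$ in the same way. For a simplicial set $A$ we
abbreviate
$$
M(A)=\Map_0(|A|,X),\qquad F(A)=\Fun_0(A,\cc).
$$
Both functors send unions to pullbacks. A pointwise equivalence of functors is an equivalence, so
$F(A)$ is a Kan complex, and $F$ sends inclusions to Kan fibrations (see \cite{L}, 3.1.3, or
\cite{JT}, Section 1). The functor $M$ does not have these properties, but it has the following
substitute.

\begin{propo}\label{glue}
Let $A$ and $A'$ be subcomplexes of a loop-free simplicial set and let $B=A\cap A'$.
\begin{enumerate}
\item The pullback $M(A\cup A')=M(A)\times_{M(B)}M(A')$ is a homotopy pullback.
\item The fibre of $M(A)\to M(B)$ over a locally constant map $f:|B|\to X$ is a homotopy fibre.
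\end{enumerate}
\end{propo}
\begin{proof}
We use a zigzag path construction in the manner of \cite{E}. Put $P_L=\Map_0(C_L,X)$. Collapsing the
last two edges of $Z_{L+2}$ gives inclusions $P_L\to P_{L+2}$. Let $P$ be their union. Then $\pi$ and
the restriction to the end of the cylinder give a factorization
$$
M(A)\to P\xrightarrow{\ q\ }M(B).
$$
By \ref{cyl}, each $M(A)\to P_L$ is a homotopy equivalence. It remains one after pullback along
$M(A')\to M(B)$, because $s$ and the two homotopies extend over $|A'|$ by $\Phi$ and $H$. It also
remains one on the fibres over $f$, because $\Phi$ and $H$ preserve the components of $|B|$. It thus
suffices to show that all pullbacks along $q$ are homotopy pullbacks.

For $y:\Delta^n\to M(B)$, let $P^y$ be the pullback of $q$ along $y$. By a form of Quillen's Theorem B
(\cite{R1}, 2.7 and 4.1), we have to check that $P^{y\alpha}\to P^y$ is a weak equivalence for all $y$
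and all $\alpha:\Delta^k\to\Delta^n$. By two-out-of-three we may take $\alpha$ to be a vertex $i$.
Using the edge from $i$ to $n$, we may further assume that $i$ is the first or the last vertex.

An $m$-simplex of $P_L^y$ is a pair $(E,\alpha)$, where $E\in(P_L)_m$, $\alpha:[m]\to[n]$ and
$E(x,L,u)=y(x,|\alpha|u)$ for $x\in|B|$. Given $\beta:[m]\to[1]$, extend $E$ over $L\leq z\leq L+2$ by
$$
E(x,z,u)=y\big(x,\ |\alpha|u\vee\min(z-L,|\beta|u)\one\big).
$$
This is directed, since the edge $[L,L+1]$ points upwards and the formula does not depend on $z$ on
$[L+1,L+2]$. At $z=L+2$ it is $y(x,|\alpha'|u)$ with $\alpha'=\max(\alpha,n\beta)$. We obtain
a homotopy $P^y_L\times\Delta^1\to P^y_{L+2}$ between the inclusion and a map into the fibre over the
last vertex. It is stationary on this fibre. For the first vertex we use
$$
E(x,z,u)=y\big(x,\ |\alpha|u\wedge\max(L+2-z,|\beta|u)\one\big)
$$
and $\alpha'=\min(\alpha,n\beta)$ in the same way. In both cases, every map from a finite pair to the
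pair formed by $P^y$ and the fibre can be compressed into the fibre. So the inclusion of the fibre is
a weak equivalence.
\end{proof}

\begin{propo}\label{pointed}
The map $M(A)\to F(A)$ is a weak equivalence for every loop-free simplicial set $A$.
\end{propo}
\begin{proof}
We first treat simplices. The simplicial spaces $[n]\mapsto M(\Delta^n)$ and $[n]\mapsto F(\Delta^n)$
have the same discrete space of objects, the set $X$. The second one satisfies the Segal condition. So
does the first one: sending $t\in\dD^n$ to the point of height $h(t)$ on the spine is a d-retraction,
and the standard homotopy joins it to the identity without moving the spine.

Fix $m$ and consider the row $[n]\mapsto M(\Delta^n)_m$. It retracts onto the row $m=0$, which is
$SX$, by evaluation at $e_0\in\dD^m$. The formula
\begin{equation}\label{rows}
(E,\beta)\mapsto\big((t,u)\mapsto E(t,\ u\wedge(|\beta|t)\one)\big),\qquad\beta:[n]\to[1],
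\end{equation}
is a homotopy from this retraction to the identity, stationary at all vertices. By \ref{stat}, the
inclusion of $SX$ in this row is a categorical equivalence. The simplicial version of the same formula
shows that the inclusion of $\cc$ in the row $[n]\mapsto F(\Delta^n)_m$ is a categorical equivalence.
Thus our map of simplicial spaces is a categorical equivalence on each row.

Such a map is a weak equivalence in the model structure for complete Segal spaces (\cite{JT}, 4.5).
Between Segal spaces, these weak equivalences are the Dwyer--Kan equivalences (\cite{R2}, 7.7).
Applying this to Reedy fibrant replacements, we see that our map is a weak equivalence on mapping
spaces. It is bijective on objects, so $M(\Delta^n)\to F(\Delta^n)$ is a weak equivalence for each $n$.

In general, use induction on the number of nondegenerate simplices. The empty case is trivial.
Otherwise write $A=A'\cup\Delta^n$ with $A'\cap\Delta^n=\partial\Delta^n$ and apply \ref{glue}(1).
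\end{proof}

Let $B\subseteq A$ and let $f:|B|\to X$ be locally constant. We write $\Map_f(|A|,X)$ and
$\Fun_f(TA,\cc)$ for the fibres over $f$ of the restrictions to $B$. For $B=\emptyset$ these are the
whole mapping complexes.

\begin{theo}\label{main}
Let $A$ be a loop-free simplicial or precubical set, $B$ a subcomplex, $X$ any d-space and
$f:|B|\to X$ a locally constant map. Then
$$
\Map_f(|A|,X)\to\Fun_f(TA,\Pi X)
$$
is a weak equivalence.
\end{theo}
\begin{proof}
Let $D_{k,m}$ be the set of d-maps $|A|\times\dD^k\times\dD^m\to X$ which are given by $f$ over $|B|$
and are constant on $\{(a,e_i)\}\times\dD^m$ for all vertices $a$ and $e_i$. Let $D'_{k,m}$ be the
analogous set of maps $TA\times\Delta^k\times\Delta^m\to\cc$. We have a map $D\to D'$ of bisimplicial
sets, and the map in the theorem is its row $m=0$.

Fix $k$. By \ref{triang}, $D_{k,\bullet}$ maps by a homotopy equivalence to the fibre of
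$M(TA\times\Delta^k)\to M(TB\times\Delta^k)$ over $f$. By \ref{glue}(2) and \ref{pointed}, this fibre
maps by a weak equivalence to the corresponding fibre for $F$, which is $D'_{k,\bullet}$. Hence
$D\to D'$ is a weak equivalence on diagonals.

Fix $m$. Formula \eqref{rows}, with $t\in\dD^k$ and with an additional variable in $|A|$, shows that
$D_{\bullet,0}\to D_{\bullet,m}$ is a homotopy equivalence. The same holds for $D'$. So both rows
$m=0$ are weakly equivalent to the diagonals, and the theorem follows.
\end{proof}

\begin{coro}\label{monoids}
For $k\geq1$ and $x\in X$, the complex of d-maps $(\dI^k,\partial\dI^k)\to(X,x)$ is weakly equivalent to
$\Omega^{k-1}(\Pi X(x,x),\id_x)$.
\end{coro}
\begin{proof}
Take $A=\square^k$ and $B=\partial\square^k$. Then $\Fun_f(TA,\cc)$ is the complex of maps
$(\Delta^1)^{k-1}\to\cc(x,x)$ sending the boundary to $\id_x$.
\end{proof}

\section{Cubical sets}

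We now compute the right hand side of \ref{main} when $X$ is a cubical complex. Each continuous
nondecreasing map of $[0,1]$ fixing $0$ and $1$ acts on all realizations of cubical sets, coordinate by
coordinate. The standard homotopy joins this action to the identity and fixes the vertices. We use it
for the function $\phi(r)=\max(0,\min(1,3r-1))$. Collapsing collars in this way in order to lift maps
locally to cubes is an idea of Krishnan (see \cite{K1}, \cite{K2}).

\begin{theo}\label{cubical}
For every cubical set $B$, the functor $\eta:\cp B\to\Pi|B|$ is fully faithful and has a right adjoint.
\end{theo}
\begin{proof}
A dipath in a cube passes through finitely many open faces, each during an interval. It follows that
the realization of a cubical subset is a d-subspace. For a $\phi$-invariant subspace $U$ of
a realization, put
$$
E(U)=\colim(SU\xrightarrow{\phi}SU\xrightarrow{\phi}\cdots).
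$$

We claim that $B\mapsto E|B|$ sends a cell attachment $B'=B\amalg_{\partial\square^n}\square^n$ to
a homotopy pushout in Joyal's model structure. Let $V$ be the new open cell and $o$ its centre. By
\ref{small}, both $S\dI^n$ and $S|B'|$ are homotopy pushouts of $S(V\setminus o)\to SV$, along the maps
to $S(\dI^n\setminus o)$ and to $S(|B'|\setminus o)$ respectively. Hence $S|B'|$ is the homotopy
pushout of
$$
S(|B'|\setminus o)\leftarrow S(\dI^n\setminus o)\to S\dI^n.
$$
This square commutes with $\phi$, so the same holds with $E$ in place of $S$. A power of $\phi$ sends
any compact subset of $\dI^n\setminus o$ into the boundary. Therefore
$E(\dI^n\setminus o)=E(\partial\dI^n)$ and $E(|B'|\setminus o)=E|B|$, which proves the claim.

Let $T_2$ be the colimit preserving functor sending $\square^n$ to the nerve of $\{0,\frac12,1\}^n$. It
preserves monomorphisms, because it sends boundary inclusions to pushout products of monomorphisms.
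Affine simplices define a natural map $T_2B\to S|B|\to E|B|$. We show that it is a categorical
equivalence. The map from $S\dI^n$ to the nerve of the poset $[0,1]^n$ which records vertices has the
affine simplices as a section. By the standard homotopy and \ref{stat}, it is a categorical
equivalence. It commutes with $\phi$, and the colimit of these nerves along $\phi$ is $T_2\square^n$.
This settles the case $B=\square^n$. Finite cubical sets follow by induction on the dimension and on
the number of cells, and arbitrary ones by taking directed unions.

Rounding $\frac12$ down to $0$ gives a retraction $T_2B\to TB$ and a homotopy from it to the identity,
stationary on $TB$. So $TB\to T_2B$, and hence $TB\to E|B|$, induces a fully faithful functor. By
\ref{stat}, $\phi$ induces equivalences on the mapping spaces of $\cc=\Pi|B|$ between vertices of $B$.
Thus $S|B|\to E|B|$ does so too, and $\eta$ is fully faithful.

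Finally, let $x$ be a point in an open cube. Choose a continuous nondecreasing $\psi\leq\id$ with
$\psi(1)=1$ which vanishes at the coordinates of $x$. Then $\psi x$ is a vertex. The straight homotopy
gives a natural transformation $\varepsilon:\psi\to\id$ on $\cc$ which is the identity at the vertices
of $B$, and $\psi(\varepsilon_x)$ is an identity. For each vertex $a$ of $B$, naturality shows that
$\psi:\cc(a,x)\to\cc(a,\psi x)$ is homotopy inverse to composition with $\varepsilon_x$. So every $x$
has a coreflection in the image of $\eta$.
\end{proof}

\begin{coro}\label{spheres}
Let $\vec S^n=\dI^n/\partial\dI^n$, where $n\geq2$. For $k\geq1$, forgetting directions is a bijection
from the set of relative d-homotopy classes of d-maps $(\dI^k,\partial\dI^k)\to(\vec S^n,*)$ to
$\pi_k(S^n)$. In particular, the Hopf map is homotopic to a d-map $\vec S^3\to\vec S^2$.
\end{coro}
\begin{proof}
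Put $B=\square^n/\partial\square^n$. Every edge of $TB$ is a composite of degenerate edges in $\cp B$,
so $\cp B$ is a Kan complex. Extend $S\vec S^n\to\Sing S^n$ to $\Pi\vec S^n$. The composite
$\cp B\to\Pi\vec S^n\to\Sing S^n$ is an equivalence and the first functor is fully faithful. Hence the
second one is an equivalence on endomorphisms of the base point. Now apply \ref{monoids}.
\end{proof}

For precubical targets, our mapping complexes model the usual function spaces. On components, the next
result is a version of \cite{K1}, 8.22.

\begin{propo}\label{top}
Let $B$ be a precubical set, $Y$ a compact Hausdorff d-space, and $f$ a map from a finite subset of $Y$
to the vertices of $B$. Let $W$ be the space of d-maps $Y\to|B|$ extending $f$, with the compact-open
topology. Then $\Map_f(Y,|B|)\to\Sing W$ is a weak equivalence.
\end{propo}
\begin{proof}
We first construct charts. Let $x=[c;t]$, where $t$ is an interior point of the cube $c$. Choose
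$0<\epsilon<1/3$ such that all coordinates of $t$ lie in $(2\epsilon,1-2\epsilon)$. For a point
$x'=[c';t']$, round the coordinates of $t'$ below $\epsilon$ to $0$ and those above $1-\epsilon$ to $1$.
This selects a face of $c'$; let $\rho_x(x')$ be the list of the remaining coordinates. Let $O_x$ be the
set of those $x'$ for which this face is $c$ and each coordinate of $\rho_x(x')$ differs by less than
$\epsilon$ from that of $t$. Then $O_x$ is an open neighbourhood of $x$, the map $\rho_x$ is directed on
it, and $\phi(x')=[c;\phi\rho_x(x')]$. On the intersection of two charts, the lift $\phi\rho$ with the
smaller $\epsilon$ is the other lift followed by the inclusion of a face, and this face is locally
constant. Face inclusions preserve joins and convex combinations. So, if a connected set lies in some
chart, then joins and convex combinations of the images of its points under $\phi$ are defined,
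independently of the chart, and these operations can be iterated.

Direct $W$ by the d-maps $Y\times\dI\to|B|$. Then $SW=\Map_f(Y,|B|)$. Let $\cu$ be the open cover of
$W$ by the sets $\{g\mid g(Y_i)\subseteq O_{x_i}\text{ for all }i\}$, where the $Y_i$ are finitely many
compact sets whose interiors cover $Y$. For a singular simplex $\sigma$ with image in a member of $\cu$,
we can now form joins and convex combinations of the maps $\phi\sigma(u)$, pointwise on $Y$. They again
belong to $W$. Define a map
$$
r:\sd\Sing^\cu W\to SW
$$
on the barycentric subdivision by sending $\sigma$ and a chain $\kappa_0\subseteq\dots\subseteq\kappa_m$
of sets of its vertices to the directed simplex
$$
u\mapsto\sum_jb_j(u)\bigvee_{i\in\kappa_j}\phi\sigma(e_i).
$$
Consider the maps
$$
\sd S^\cu W\to\sd\Sing^\cu W\xrightarrow{\ r\ }SW\to\Sing W.
$$
The composite of the first two is homotopic to the last vertex map followed by $\phi$, by the standard
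homotopy in the charts. The composite of the last two has the same description, by the straight
homotopy. Both composites are therefore weak equivalences, by \ref{small} and its classical version. By
two-out-of-six, all three maps are weak equivalences.
\end{proof}

\begin{coro}\label{function}
Let $A$ and $B$ be precubical sets, with $A$ loop-free. The space of d-maps $|A|\to|B|$ is weakly
equivalent to $\Fun(TA,\cp B)$. The same holds if some vertices of $A$ have prescribed vertices of $B$
as values.
\end{coro}
\begin{proof}
Combine \ref{top}, \ref{main} and \ref{cubical}. The counit of the adjunction in \ref{cubical} can be
chosen to be the identity at the vertices of $B$, so $\eta$ induces a homotopy equivalence of functor
complexes.
\end{proof}

In particular, $\cp B(a,b)$ is the space of dipaths from $a$ to $b$, which is a form of the main result
of \cite{Z}. By \ref{top}, it does not matter in the next section whether homotopy means d-homotopy or
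dihomotopy for maps between loop-free precubical sets.

\section{Cores}

Fix a finite set $\Sigma$, possibly empty. In this section every precubical set and every
$\infty$-category is \textit{marked} by an injection of $\Sigma$ into its vertices. Maps preserve the
marks and homotopies fix them. For an automaton, one would mark the initial and the final states.

Let $\ch$ be the category whose objects are marked $\infty$-categories and whose morphisms are functors
modulo zigzags of natural transformations which are identities at the marks. A marked equivalence is
invertible in $\ch$. So is the inclusion of a reflective or coreflective full subcategory containing
the marks, because the unit or counit can be chosen to be the identity on this subcategory. By
\ref{stat}, $\Pi$ sends d-homotopic maps to the same morphism of $\ch$.

\begin{theo}\label{whitehead}
For loop-free precubical sets $A$ and $B$, the functor $\Pi$ gives a bijection from the d-homotopy
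classes of d-maps $|A|\to|B|$ to
$$
\ch(\Pi|A|,\Pi|B|)\cong\ch(\cp A,\cp B).
$$
A d-map $f:|A|\to|B|$ is a d-homotopy equivalence if and only if $\Pi f$ is invertible in $\ch$. This
holds, in particular, if $f$ restricts to a bijection between the vertices and induces weak equivalences
on the spaces of dipaths between vertices.
\end{theo}
\begin{proof}
By \ref{cubical}, $\eta$ is invertible in $\ch$ for both $A$ and $B$. The map in question, followed by
restriction along $\eta$, is a bijection by \ref{main}. So $\Pi$ is fully faithful on the homotopy
category of these spaces, and it reflects isomorphisms. Under the last assumption, $\Pi f$ restricts to
an equivalence between the images of $\eta$, by \ref{main} and \ref{top} applied to $\dI$.
\end{proof}

\begin{defi}
An $\infty$-category $\cc$ is \textit{finite direct} if it has finitely many objects, which can be
totally ordered so that $\cc(x,y)$ is empty for $x>y$, contractible for $x=y$, and homotopy equivalent
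to a finite complex for $x<y$. An unmarked object $x$ is a \textit{beat object} if the full subcategory
on the other objects is reflective or coreflective. We call $\cc$ \textit{minimal} if it has no beat
objects. A \textit{core} of $\cc$ is a minimal full subcategory obtained by removing beat objects one at
a time.
\end{defi}

The coreflective case means that there is an arrow $x'\to x$, $x'\neq x$, which induces an equivalence
$\cc(y,x')\to\cc(y,x)$ for all $y\neq x$. Cores exist, and they are isomorphic to $\cc$ in $\ch$.

We recall what we need from the straightening theorem (\cite{L}, 2.2.1.2). Simplicial sets over $A'$,
with the contravariant model structure, present the presheaves of spaces on $\hat A'$. The presheaf
corresponding to $K\to A'$ is $\colim_{k\in K}\hat A'(-,k)$. If $A=A'\amalg_KK^\triangleright$ has cone
point $x$, then $\hat A$ contains $\hat A'$ as a full subcategory, $\hat A(-,x)$ restricts to this
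presheaf, $\hat A(x,x)$ is contractible, and there are no other arrows from $x$. Every nonempty
loop-free simplicial set $A$ has this form with $K$ finite: take a vertex $x$ on which $\ell$ is maximal
and let $K$ be its link. By induction, $\hat A$ is finite direct. Hence $\cp A$ is finite direct for each
loop-free precubical set $A$.

The following lemma adapts the argument of \cite{S} and \cite{T}.

\begin{lemma}\label{rigid}
Let $\cc$ be a minimal finite direct $\infty$-category. Every natural transformation $G\to\id_\cc$ or
$\id_\cc\to G$ which is invertible at the marks is invertible. Consequently, a functor between minimal
finite direct $\infty$-categories which is invertible in $\ch$ is an equivalence.
\end{lemma}
\begin{proof}
By duality, consider $\varepsilon:G\to\id$. Let $x$ be the least object for which $\varepsilon_x$ is not
invertible. Then $x$ is unmarked and $Gx<x$. For $y>x$, both $\cc(y,Gx)$ and $\cc(y,x)$ are empty. For
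$y<x$, the arrows $\varepsilon_y$ and $\varepsilon_{Gx}$ are invertible, so $Gy=y$ and $GGx=Gx$.
Consider
$$
\cc(y,Gx)\xrightarrow{\varepsilon_x\circ-}\cc(y,x)\xrightarrow{\ G\ }\cc(y,Gx)
\xrightarrow{\varepsilon_x\circ-}\cc(y,x).
$$
By naturality, the composite of the last two maps is $g\mapsto g\varepsilon_y$, and that of the first
two is $g\mapsto G(\varepsilon_x)\varepsilon_{Gx}^{-1}g\varepsilon_y$. The endomorphism
$G(\varepsilon_x)$ of $Gx$ is invertible, so both composites are equivalences. By two-out-of-six,
composition with $\varepsilon_x$ is an equivalence. Thus $x$ is a beat object, a contradiction.

By induction on its length, every zigzag starting at the identity consists of invertible
transformations. This gives the second statement.
\end{proof}

\begin{propo}\label{realize}
Every finite direct $\infty$-category $\cc$ is isomorphic in $\ch$ to $\cp A$ for a loop-free precubical
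set $A$.
\end{propo}
\begin{proof}
We first find a loop-free simplicial set $A$ such that $\cc$ is equivalent to a coreflective full
subcategory of $\hat A$. The marks play no role here, as they can be transported afterwards. Use
induction on the number of objects, starting with the empty category. Let $x$ be the last object, and
suppose that the full subcategory $\cc'$ on the other objects is coreflective in $\hat A'$, with $A'$
loop-free.

The presheaf $\cc(-,x)$ on $\cc'$ is built from finitely many cells $D^n\times\cc'(-,y)$. To see this,
treat the objects $y$ in decreasing order. At each stage, the value at $y$ of the presheaf built so far
and the space $\cc(y,x)$ are finite homotopy types. So finitely many cells correct the value at $y$, and
they do not change the values at larger objects. The left Kan extension of this presheaf to $\hat A'$ is
built from the corresponding cells, and it is represented by a finite $K\to A'$. Indeed, inductively,
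the attaching map of the next cell is a map over $A'$ from $\partial\Delta^n$ to a fibrant replacement
of $K$. It lands in a finite right anodyne extension of $K$, to which we attach $\Delta^n$.

Every finite simplicial set receives a cofinal map from the nerve of a finite poset (\cite{L},
4.2.3.16). So we may assume that $K$ is loop-free, by means of $\ell:K\to\Delta^m$. Put
$$
A=(A'\times\Delta^m)\amalg_KK^\triangleright.
$$
It is loop-free, because $K\to A'\times\Delta^m$ preserves nondegenerate simplices. The full subcategory
of $\hat A$ on $\cc'\times\{0\}$ and the cone point is obtained by adjoining to $\cc'$ an object with
presheaf $\cc(-,x)$, so it is equivalent to $\cc$. It is coreflective: the coreflection of $(a,i)$ is
$(a',0)$, where $a'$ is the coreflection of $a$. This completes the induction.

It remains to make $A$ cubical. Choose $\ell:A\to\Delta^N$. For $J\subseteq\{0,\dots,N\}$, consider the
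poset
$$
Q_J=\{t\in\{0,1\}^N\mid t_i\leq t_{i+1}\text{ for all }i\in\{0,\dots,N\}\setminus J\},
$$
where $t_0=1$ and $t_{N+1}=0$. Let $\square_J$ be the precubical set of those faces of $\square^N$ whose
vertices lie in $Q_J$. We have $Q_\emptyset=\emptyset$ and $Q_J\cap Q_{J'}=Q_{J\cap J'}$. For
$J=\{j_0<\dots<j_r\}$, the poset $Q_J$ is a product of chains of lengths $j_i-j_{i-1}$, and
$T\square_J$ is the product of their spines. So the inclusion of $T\square_J$ in the nerve $N(Q_J)$ is
a categorical equivalence. Put
$$
A^\square=\colim_\sigma\square_{\ell\sigma},\qquad A^+=\colim_\sigma N(Q_{\ell\sigma}),
$$
where $\sigma$ runs through the poset of nondegenerate simplices of $A$. By the intersection property,
all latching maps are injective. Hence $TA^\square\to A^+$ is a categorical equivalence. The embedding
$J\to Q_J$, $j\mapsto e_j$, has the right adjoint $t\mapsto\max\{j\mid e_j\leq t\}$, which is natural in
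$J$. It gives a retraction $A^+\to A$ and a homotopy to the identity which is stationary on $A$. Thus
$\cp A^\square\cong\hat A\cong\cc$ in $\ch$. Finally, $A^\square$ is loop-free, because it is finite and
maps to $\square^N$.
\end{proof}

\begin{theo}\label{class}
Sending $A$ to a core of $\cp A$ induces a bijection between
\begin{enumerate}
\item marked loop-free precubical sets, up to d-homotopy equivalence (equivalently, dihomotopy
equivalence) of their realizations, and
\item marked minimal finite direct $\infty$-categories, up to equivalence.
\end{enumerate}
Moreover, the space of d-homotopy self-equivalences of $|A|$ is weakly equivalent to the space of
self-equivalences of its core.
\end{theo}
\begin{proof}
By \ref{whitehead}, $|A|$ and $|B|$ are d-homotopy equivalent if and only if $\cp A\cong\cp B$ in $\ch$.
By \ref{rigid}, this holds if and only if their cores are equivalent. So the map is well defined and
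injective. It is surjective by \ref{realize} and \ref{rigid}.

Let $\cc$ be a core of $\cp A$. By \ref{function}, the space of marked d-maps $|A|\to|A|$ is weakly
equivalent to the complex of marked endofunctors of $\cc$. By \ref{whitehead}, the d-homotopy
equivalences correspond to the components which are invertible in $\ch$. By \ref{rigid}, these
components consist of equivalences of $\cc$ and invertible natural transformations.
\end{proof}

\section{Directed loops}

Loop-freeness was used to bound the quantity $h\ell\Phi$, which absorbs the backward motion in
\ref{cyl}. We show that the hypothesis cannot be dropped. There are no marks in this section.

\begin{theo}\label{loops}
There are finite precubical sets $A$ and $A'$ such that $\cp A\cong\cp A'$ in $\ch$, while no d-map
$|A|\to|A'|$ is a homotopy equivalence of the underlying spaces.
\end{theo}
\begin{proof}
Let $Y_m$ have vertices $0$, $1$ and $v_i$ for $i\in\mathbb Z/m$, edges $0\to v_i\to1$, and for each $i$
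a square whose first and second boundary paths pass through $v_i$ and $v_{i+1}$. Then $Y_m$ is loop-free
and $|Y_m|$ is a $2$-sphere. Let $g$ be the automorphism $i\mapsto i+1$ of $Y_2$. The quotient map
$|Y_2|\to|Y_2|/g=|Y_1|$ has degree two. Let $A$ be the mapping torus of $g$, obtained from
$Y_2\otimes\square^1$ by identifying $(y,1)$ with $(gy,0)$. Let $A'$ be the mapping torus of the
identity, so that $|A'|=|Y_2|\times\vec S^1$.

The full subcategory $\cc$ of $\cp Y_2$ on $0$ and $1$ is coreflective, each $v_i$ having the
coreflection $0$. The space $\cc(0,1)$ is a circle, with one arc for each square, and $g$ acts on it by
a rotation. So the restriction of $g$ to $\cc$ is equivalent to the identity. For an endofunctor $G$ of
$\cd$, let $\cd_G$ be the pushout of $\infty$-categories which glues the two ends of $\cd\times\Delta^1$
by $G$. Then $\cp A\simeq(\cp Y_2)_g$ and $\cp A'\simeq(\cp Y_2)_{\id}$. A coreflection and its counit
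are unique up to a contractible choice. So they commute with $g$ up to coherent equivalence, and they
pass to these pushouts. Therefore, in $\ch$,
$$
\cp A\cong\cc_g\cong\cc_{\id}\cong\cp A'.
$$

Now take a d-map $|A|\to|A'|$ and let $f:|A|\to|Y_2|$ be its first component. Every segment
$\{y\}\times\dI$ lies on a directed loop of $|A|$, since $g^2=\id$. All directed loops in $|Y_2|$ are
constant, so $f$ is constant on these segments. Hence the restriction of $f$ to $|Y_2|$ is $g$-invariant.
It factors through $|Y_1|$ and has even degree. The inclusion $|Y_2|\to|A|$ and the projection
$|A'|\to|Y_2|$ induce isomorphisms on $\pi_2\cong\mathbb Z$. So the given d-map does not induce one.
\end{proof}

An isomorphism in $\ch$ induces a homotopy equivalence of classifying spaces. Thus the isomorphism
in \ref{loops} is not realized by any d-map, and \ref{main}, \ref{whitehead} and \ref{class} all fail
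for complexes with loops. The example suggests that the missing information is equivariant: it lies in
the action of $g$ on the unrolled complex, which is a dicovering in the sense of \cite{FR}. We do not
know whether such equivariant data give a classification of all finite precubical sets.

\end{document}
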